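\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Flow reversal at singularities of axisymmetric\\ Navier--Stokes flows in the half space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove regularity criteria for axisymmetric Navier--Stokes flows in the half space with the no-slip condition, in terms of a one-sided bound on the radial shear stress at the wall. A flow without swirl cannot blow up at time $T$ if this stress is bounded from above, or from below, by a multiple of $(T-t)^{-\gamma}$ with $\gamma<1/2$. Nothing is assumed in the interior, and no blow-up rate is prescribed. For flows with arbitrary swirl, Type I blow-up forces both the positive and the negative part of the stress to reach the scale-invariant size $(T-t)^{-1}$. We also prove the Liouville conjecture of Seregin and \v Sver\'ak for flows without swirl whose wall stress has one sign. The problems without a one-sided condition remain open.
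\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the possible blow-up of axisymmetric flows over a rigid wall. We write $x=(x',z)\in\R^3$, $r=|x'|$, $\R^3_+=\{z>0\}$ and $\Si=\pd\R^3_+$.

\subsection{Background}

The Navier--Stokes equations with the no-slip condition are
\begin{equation}\label{NS}\tag{NS}
u_t-\De u+u\cdot\nb u+\nb\pi=0,\quad \dv u=0\quad\text{in }\R^3_+\times(0,T),\qquad u|_\Si=0 .
\end{equation}
A field $u=u_re_r+u_\theta e_\theta+u_ze_z$ is \emph{axisymmetric} if its three components do not depend on $\theta$. It has \emph{no swirl} if, in addition, $u_\theta=0$. Put
\[
\omega=\pd_zu_r-\pd_ru_z,\qquad \eta=\frac\omega r,\qquad \tau=\pd_zu_r|_\Si=\omega|_\Si .
\]
We call $\tau$ the \emph{wall shear}. The fluid next to the wall moves away from the axis where $\tau>0$, and towards it where $\tau<0$. The flow separates or reattaches where $\tau$ changes sign.

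In $\R^3$, flows without swirl are globally regular, by Ladyzhenskaya \cite{La} and Ukhovskii--Yudovich \cite{UY}, because $\eta$ solves a drift-diffusion equation without a source. A no-slip wall produces $\eta$, and this argument breaks down. Kang \cite{Kang1} proved that suitable weak solutions without swirl in $\R^3_+$ are H\"older continuous up to the boundary except possibly at the origin, and left regularity at the origin as an open problem. Slip conditions are different, since they prescribe the boundary vorticity; see e.g.~\cite{Chan}.

For flows with swirl in $\R^3$, Chen--Strain--Tsai--Yau \cite{CSTY} and Koch--Nadirashvili--Seregin--\v Sver\'ak \cite{KNSS} excluded \emph{Type I} blow-up, that is, blow-up with
\begin{equation}\label{typeI}
|u(x,t)|\le M(T-t)^{-1/2}.
\end{equation}
We know of no counterpart in the half space. The missing ingredient is a Liouville theorem. Seregin and \v Sver\'ak \cite{SS} conjectured that mild bounded ancient solutions of \eqref{NS} vanish; see also \cite{BS}. In the half plane this is known under bounded kinetic energy \cite{Se2}. Giga--Hsu--Maekawa \cite{GHM} proved it for planar solutions with Type I decay whose vorticity has one sign everywhere, and deduced a criterion on the direction of the vorticity; see also \cite{BP}. A continuous direction is not to be expected at a singular point on the axis, where $e_\theta$ is discontinuous. For steady planar flows with nonzero constant boundary velocity see \cite{SZ}.

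We relate these questions to the sign of $\tau$. Separation in the half space has recently been studied in \cite{CK,KM}. One-sided conditions on the vorticity near a wall occur in the criterion of Constantin--Kukavica--Vicol \cite{CKV} for the inviscid limit.

\subsection{Results}

Let $u_0\in H^2\cap H^1_0(\R^3_+)$ be axisymmetric and divergence free. We denote by $u$ the strong solution of \eqref{NS} with this initial value, and by $T$ its maximal time of existence. Let $\tau_\pm=\max(\pm\tau,0)$.

\begin{thm}[Flows without swirl]\label{thm1}
Suppose that $u_0$ has no swirl and $T<\infty$. Then for every $\gamma<1/2$,
\[
\limsup_{t\to T}\,(T-t)^\gamma\norm{\tau_+(t)}_{L^\infty(\Si)}
=\limsup_{t\to T}\,(T-t)^\gamma\norm{\tau_-(t)}_{L^\infty(\Si)}=\infty .
\]
In particular, the solution continues as long as its wall shear stays bounded on one side.
\end{thm}

\emph{Comments on Theorem \ref{thm1}:}
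\begin{enumerate}
\item There is no smallness or Type I assumption. The criterion involves one sign of one scalar function, on the boundary only.
\item The maximum principle alone does not give the result, even if $|\tau|$ is bounded. It applies to $\eta$, whose boundary value $\tau/r$ is not controlled at the origin.
\item The theorem does not solve the problem of \cite{Kang1}, since we have no a priori one-sided bound for $\tau$. Moreover, scaling suggests the range $\gamma<1$, which we do not reach.
\end{enumerate}

Under \eqref{typeI} we obtain the scale-invariant rate, and swirl is allowed.

\begin{thm}[Type I flows with swirl]\label{thm2}
For every $M\ge1$ there is $\e_*(M)>0$ with the following property. If $T<\infty$ and \eqref{typeI} holds in $\R^3_+\times(0,T)$, then for both choices of sign
\[
\limsup_{t\to T}\,(T-t)\norm{\tau_\pm(t)}_{L^\infty(\Si)}\ge\e_*(M).
\]
\end{thm}

\emph{Comments on Theorem \ref{thm2}:}
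\begin{enumerate}
\item By Lemma \ref{smooth}, \eqref{typeI} implies $|\tau|\le C(M)(T-t)^{-1}$ near $T$. Thus both signs must attain the largest possible rate.
\item No condition is imposed on the azimuthal wall stress or on $ru_\theta$.
\end{enumerate}

By a \emph{regular ancient solution} we mean a smooth solution of \eqref{NS} in $\overline{\R^3_+}\times(-\infty,0)$ such that $u$ and each of its derivatives are bounded on $\{t\le t_1\}$, for every $t_1<0$. Mild bounded ancient solutions are regular \cite{SS,BS}.

\begin{thm}[Liouville theorem]\label{thm3}
Let $u$ be an axisymmetric regular ancient solution with $\tau\ge0$ everywhere, or $\tau\le0$ everywhere. Then $u=0$ in each of the following cases:

\textup{(a)} $u$ has no swirl;

\textup{(b)} $|u(x,t)|\le M(-t)^{-1/2}$ for some $M$.
\end{thm}

Part (b) applies to bounded backward self-similar profiles and their discretely self-similar analogues, provided they define regular ancient solutions. In Part (a) some growth restriction is necessary. The classical axisymmetric stagnation point flow is steady, has no swirl, has $\tau\ge0$, and grows linearly.

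\subsection{Key ideas and the structure of the proof}

Regarded as functions on $\R^5_+$, $\eta$ and a stream function $\psi$ satisfy $\De\psi=\eta$. The no-slip condition says that both $\psi$ and $\pd_z\psi$ vanish on the boundary. Hence a lower bound for $\eta$ makes the \emph{zero extension} of $\psi$ subharmonic, up to an explicit correction. This turns control of $\eta_-$ into control of the mass of $|\eta|$ in all balls centered on the wall, and then into control of the mean speed near the origin.

To estimate $\eta_-$ we treat its dyadic levels separately. If $\tau\ge-K$, the values $\eta<-K/\rho$ are created only in the disc $r<\rho$. The amount that leaves a neighborhood of this disc is bounded by the mean speed there. The resulting feedback is sublinear, with exponent $1/3$. Finally, we interpolate the mass bound with high derivatives of $u$ to bound $|\eta|$ pointwise on the wall. The derivative bounds come from the Green tensor estimates of Kang--Lai--Lai--Tsai \cite{KLLT}.

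Theorem \ref{thm2} follows the blow-up scheme of \cite{KNSS,GM,GHM}. A barrier removes the swirl from the limits, and the same subharmonicity shows that the limits in a half space vanish.

Sect.~\ref{S2} collects the preliminaries. Sect.~\ref{S3} contains the consequences of the no-slip condition. Theorems \ref{thm1}, \ref{thm3} and \ref{thm2} are proved in Sects.~\ref{S4}, \ref{S5} and \ref{S6}, respectively.

\medskip
\emph{Notation.} We write $f\lec g$ for $f\le Cg$. The norm of $L^p(\R^3_+)$ is $\norm{\cdot}_p$. Capital letters $X=(X',z)$, $Y$ denote points of $\R^5$. Unless stated otherwise, $B_\rho(X)$ is a ball in $\R^5$, and $B^+_\rho(X)=B_\rho(X)\cap\R^5_+$.

\section{Preliminaries}\label{S2}

\subsection{Green tensor and mild solutions}

We use the following classical facts. The strong solution belongs to $C([0,T);L^2)$, is bounded on $[0,T']$ for $T'<T$, and satisfies the energy equality. For $t>0$ it is smooth up to the boundary, and all its derivatives belong to $L^2$, locally uniformly in $t$. It can be continued as long as it is bounded. It is a mild solution: for $0\le s<t<T$,
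\begin{equation}\label{mild}
u(t)=S(t-s)u(s)+\int_s^t\cK(t-s')(u\otimes u)(s')\,ds',
\end{equation}
where
\[
(\cK(t)F)_i(x)=\sum_{j,k}\int_{\R^3_+}\pd_{y_k}G_{ij}(x,y,t)F_{kj}(y)\,dy .
\]
Here $G_{ij}$ is the Green tensor of the Stokes system, and the kernel of $S(t)$ is Solonnikov's restricted Green tensor. By \cite[Theorems 1.5 and 1.6]{KLLT}, $|G|\lec(|x-y|^2+t)^{-3/2}$, $G$ vanishes for $y\in\Si$, and
\begin{equation}\label{green}
t^l|\pd_t^l\nb_yG(x,y,t)|\lec\frac1{(|x-y|^2+t)^2}+\frac1{(|x^*-y|^2+t)^{3/2}(y_3^2+t)^{1/2}}
\end{equation}
for $l\ge0$, where $x^*=(x',-z)$. In particular, $\cK(t)$ annihilates constant tensors. From \eqref{green} and Solonnikov's estimates, recalled in \cite[Sect.~1.1]{KLLT}, we have
\begin{equation}\label{ops}
\norm{t^l\pd_t^lS(t)}_{L^\infty\to L^\infty}\lec1,\qquad
\norm{t^l\pd_t^l\cK(t)}_{L^\infty\to L^\infty}\lec t^{-1/2},\qquad
\norm{\cK(t)}_{L^6\to L^\infty}\lec t^{-3/4}.
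\end{equation}

Estimates of the next kind are known, see \cite{BS,DP}. We include a short proof.

\begin{lem}\label{smooth}
If $U^{-2}\le t<T$ and $|u|\le U$ in $\R^3_+\times[t-U^{-2},t]$, then
\[
\norm{\nb^k\pd_t^lu(t)}_\infty\le C_{k,l}\,U^{1+k+2l},\qquad k,l\ge0 .
\]
\end{lem}

\begin{proof}
By scaling let $U=1$. Let $h$ be a small absolute constant, and shift time so that $t=h$. For $\lambda\in(\frac12,2)$ consider
\[
v(s)=S(\lambda s)u(0)+\lambda\int_0^s\cK(\lambda(s-s'))(v\otimes v)(s')\,ds',\qquad 0<s\le h .
\]
By \eqref{ops}, the right side is a contraction on a fixed ball of $L^\infty(\R^3_+\times(0,h))$. It is smooth in $(\lambda,v)$, with absolute bounds for the derivatives of each order. Hence the fixed point is smooth in $\lambda$, with absolute bounds. By uniqueness it equals $u(\lambda s)$ for $\lambda$ near $1$. Differentiating at $\lambda=1$ gives $\norm{\pd_t^lu(h)}_\infty\le C_l$.

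At time $h$, the field $w=\pd_t^lu$ solves the stationary Stokes system with zero boundary value and force $f=-\pd_t^{l+1}u-\pd_t^l(u\cdot\nb u)$. The local estimates without pressure, in the interior and at the boundary \cite{Kang2}, give in uniformly local norms
\[
\norm{w}_{W^{k+2,4}_{\rm uloc}}\lec\norm{f}_{W^{k,4}_{\rm uloc}}+\norm w_\infty .
\]
These norms are finite. For $k=0$ we use induction on $l$, absorbing the term $u\cdot\nb w$ by interpolation. Induction on $k$ and the Sobolev embedding finish the proof.
\end{proof}

\begin{lem}\label{blow}
Suppose $T<\infty$. There are absolute constants $c,\e_0>0$ such that

\textup{(a)} $\norm{u(t)}_\infty\ge c(T-t)^{-1/2}$;

\textup{(b)} $\limsup_{t\to T}(T-t)\norm{\nb u(t)}_\infty\ge\e_0$.

\noindent Moreover,

\textup{(c)} $u$ is bounded on $\{|x|\ge R_0\}\times(0,T)$ for some $R_0$.
\end{lem}

\begin{proof}
(a) By \eqref{ops}, the mild solution with data $u(t)$ stays bounded for a time $c^2\norm{u(t)}_\infty^{-2}$.

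(b) Suppose $\norm{\nb u(t)}_\infty\le\e_0/(T-t)$ on $[t_1,T)$. The Stokes semigroup and the Helmholtz projection are bounded in $L^{12}$, so
\[
\norm{u(t)}_{12}\le C\norm{u(t_1)}_{12}+C\e_0\int_{t_1}^t\frac{\norm{u(s)}_{12}}{T-s}\,ds .
\]
If $C\e_0=1/10$, this gives $\norm{u(t)}_{12}\lec(T-t)^{-1/10}$. By \eqref{mild} and the last bound in \eqref{ops},
\[
\norm{u(t)}_\infty\lec1+\int_{t_1}^t(t-s)^{-3/4}(T-s)^{-1/5}ds\lec1 ,
\]
contrary to (a).

(c) We use the $\e$-regularity theorems \cite{CKN,Se1}. They state that if $\rho^{-2}\iint(|u|^3+|\pi-\bar\pi(t)|^{3/2})$ is smaller than an absolute constant on an interior or boundary parabolic cylinder of radius $\rho$, then $|u|\le C/\rho$ on the cylinder of half the radius. By the energy equality, $u\in L^3(\R^3_+\times(0,T))$ and $u\cdot\nb u\in L^{3/2}_tL^{9/8}_x$. Maximal regularity \cite{GS} then gives $\nb\pi\in L^2_tL^2_x+L^{3/2}_tL^{9/8}_x$. Take $\bar\pi$ to be the spatial mean. By the Sobolev--Poincar\'e inequality, the smallness condition holds for fixed $\rho$ at all sufficiently distant centers.
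\end{proof}

\subsection{Lifting to five dimensions}

Let $u$ be axisymmetric without swirl, and define
\begin{equation}\label{psi}
\psi(r,z)=-\int_0^1u_z(sr,z)\,s\,ds .
\end{equation}
Then
\begin{equation}\label{upsi}
u_r=r\psi_z,\qquad u_z=-2\psi-r\psi_r,\qquad \norm\psi_\infty\le\norm u_\infty,\qquad \norm\psi_2\le\norm u_2 ,
\end{equation}
the last by Minkowski's inequality. The functions $\psi$ and $\eta$ are smooth and even in $r$. Since $\eta(r,z)=\int_0^1(\pd_r\omega)(sr,z)\,ds$,
\begin{equation}\label{etader}
|\pd_{r,z}^k\eta|\lec\norm{\nb^{k+2}u}_\infty,\qquad r|\eta|\lec\norm{\nb u}_\infty .
\end{equation}

As in \cite{KNSS}, we also regard a function of $(r,z)$ as a function on $\R^5_+$, with $r=|X'|$. The Laplacian becomes $\De_5=\pd_r^2+\frac3r\pd_r+\pd_z^2$, and $dX$ is a constant multiple of $r^2dx$. With $b=(u_rX'/r,u_z)$ we have
\begin{gather}
\De_5\psi=\eta,\qquad \psi=\psi_z=0\ \text{ on }\{z=0\},\label{ell}\\
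\eta_t+b\cdot\nb\eta=\De_5\eta,\qquad \eta=\tau/r\ \text{ on }\{z=0\}.\label{par}
\end{gather}
The maximum principle applies to \eqref{par} on time intervals where $b$ and $\eta$ are bounded.

For a given $b$, these equations are linear in $(\psi,\eta,\tau)$. All arguments below remain valid when the signs of these three functions are changed. We therefore treat only lower bounds for $\tau$.

\section{Consequences of the no-slip condition}\label{S3}

Time is fixed in this section. We start with a qualitative statement.

\begin{lem}\label{rigid}
Let $d\ge2$ and $\Psi\in C^2(\overline{\R^d_+})$, with $\De\Psi\ge0$ and $\Psi=\pd_z\Psi=0$ on $\{z=0\}$. If $\sup_{0<z\le H}|\Psi|=o(H)$ as $H\to\infty$, then $\Psi=0$.
\end{lem}

\begin{proof}
Let $\e>0$. For large $H$, the maximum principle for bounded functions in the slab $\{0<z<H\}$ gives $\Psi\le\e z$ there. Hence $\Psi\le0$. The zero extension of $\Psi$ is $C^1$ and subharmonic in $\R^d$, and it attains its maximum. So it is constant.
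\end{proof}

For the quantitative version let $u=u(t)$, $0<t<T$, be a strong solution without swirl. Put
\begin{equation}\label{mdef}
m=\sup_{X_0\in\pd\R^5_+,\ 0<\rho\le1}\ \int_{B^+_\rho(X_0)}\Big(\frac{|\eta|}{\rho^4}+\frac{|\psi|}{\rho^6}\Big)dX .
\end{equation}
This is finite, locally uniformly in $t$, since $\eta$ and $\psi_z=u_r/r$ are bounded. For $W=W(r,z)\ge0$ let
\[
\cN(W)=\sup_{X\in\R^5}\int_{\R^5_+}\frac{W(Y)}{|X-Y|^4}\,dY .
\]
The next bound is a form of the usual estimate of $u_r/r$ by $\omega/r$; compare \cite{AHK}.

\begin{lem}\label{riesz}
$\cN(W)\lec\norm W_1^{1/3}\norm W_\infty^{2/3}$, where the norms are taken in $\R^3_+$.
\end{lem}

\begin{proof}
Let $X$ and $x$ have coordinates $(r,z)$, and let $d$ be the distance from $(r,z)$ to $(\bar r,\bar z)$. The integral of $|X-Y|^{-4}$ over the three-sphere with coordinates $(\bar r,\bar z)$ is at most
\[
C\min\Big(\frac{\bar r^3}{d^4},\frac1d\Big)\lec\frac{\bar r}{d(d+\bar r)} .
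\]
The integral of $|x-y|^{-2}$ over the circle in $\R^3$ with the same coordinates is
\[
\frac{2\pi\bar r}{d\sqrt{(r+\bar r)^2+(z-\bar z)^2}}\ge\frac{2\pi\bar r}{d(d+2\bar r)} .
\]
Hence $\cN(W)\lec\sup_x\int W(y)|x-y|^{-2}dy\lec\ell\norm W_\infty+\ell^{-2}\norm W_1$ for every $\ell>0$. Now optimize in $\ell$.
\end{proof}

\begin{prop}[One sign controls both]\label{cancel}
Suppose $\eta\ge-A-W$, where $A\ge0$ is a constant and $W\ge0$ is bounded and continuous. Then, with an absolute constant,
\[
m\lec A+\cN(W)+\norm u_2 .
\]
\end{prop}

\begin{proof}
Denote the right side by $P$ and assume it is finite. The Dirichlet Green function of $\R^5_+$ satisfies
\[
0\le c\big(|X-Y|^{-3}-|X^*-Y|^{-3}\big)\le C_0\,z\,|X-Y|^{-4},\qquad X^*=(X',-z).
\]
So the Green potential $h$ of $W$ obeys $-\De_5h=W$ and $0\le h\le C_0\cN(W)z$. Define
\[
\Psi=\psi+\big(C_0\cN(W)z-h\big)+\tfrac12Az^2\quad(z>0),\qquad\Psi=0\quad(z\le0).
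\]
This function is continuous, and $\De_5\Psi=\eta+W+A\ge0$ in $\R^5_+$.

We claim that $\Psi$ is subharmonic in $\R^5$. By \eqref{ell}, $\Psi\ge\psi\ge-Cz^2$ near any given boundary point. For $\e>0$ the function $\Psi+\e z_+$ is therefore nonnegative near that point, and zero at it. Hence it satisfies the sub-mean value inequality on small balls about every point of $\R^5$. Letting $\e\to0$ proves the claim.

Fix $X_0\in\pd\R^5_+$. On any unit ball,
\[
\int\psi^2dX\lec\iint\psi^2\min(r^3,1)\,dr\,dz\lec\norm\psi_2^2\le\norm u_2^2 .
\]
The sub-mean value inequality gives $\Psi\le CP$ in $B_4(X_0)$. Comparing with the harmonic function in $B^+_4(X_0)$ that equals $CP$ on the curved boundary and $0$ on the flat one, we obtain
\[
\Psi\le CPz\quad\text{in }B_2^+(X_0).
\]
The mean of $\Psi$ over $B_\rho(X_0)$ is at least $\Psi(X_0)=0$. Consequently
\[
\int_{B_\rho(X_0)}|\Psi|\le2\int_{B_\rho(X_0)}\Psi_+\lec P\rho^6,\qquad 0<\rho\le2 .
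\]
Since $0\le\Psi-\psi\lec Pz$ for $0<z<2$, the same bound holds for $\psi$. For $\rho\le1$, testing the nonnegative measure $\De_5\Psi$ with a cut-off function gives
\[
\int_{B^+_\rho(X_0)}(\eta+W+A)\lec\rho^{-2}\int_{B_{2\rho}(X_0)}|\Psi|\lec P\rho^4 .
\]
Finally, $|\eta|\le(\eta+W+A)+W+A$ and $\int_{B^+_\rho(X_0)}W\le\rho^4\cN(W)$.
\end{proof}

The quantity $m$ also controls the mean speed near the origin, up to logarithms.

\begin{lem}\label{speed}
If $J\ge1$ is an integer and $\norm u_\infty\le2^J$, then
\[
\int_{\R^3_+}\frac{|u|\,dx}{(|x|+2^{-J})^4}\lec J^2(1+m)+\norm u_2 .
\]
\end{lem}

\begin{proof}
The region $|x|\ge1/2$ contributes at most $C\norm u_2$. After a dyadic decomposition, it suffices to show
\begin{equation}\label{meanu}
\int_{\R^3_+\cap\{|x|<\rho\}}|u|\,dx\lec J(1+m)\rho^4,\qquad 2^{-J}\le\rho\le\tfrac12 .
\end{equation}
Let $\delta=2^{-2J}$. The tube $r<\delta$ contributes at most $C2^J\delta^2\rho\lec\rho^4$. By \eqref{upsi}, the rest is bounded by
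\[
C\int_{B^+_\rho(0)\cap\{r>\delta\}}\Big(\frac{|\psi|}{r^2}+\frac{|\nb\psi|}r\Big)dX .
\]
By \eqref{ell}, the zero extensions satisfy $\De_5\psi=\eta$ in $\R^5$. In $B_{2\rho}(0)$ write $\psi$ as the Newton potential of $\eta\mathbf 1_{B_{2\rho}(0)}$ plus a harmonic function. This gives
\[
|\nb^i\psi(X)|\lec m\rho^{1-i}+\int_{B^+_{2\rho}(0)}\frac{|\eta(Y)|}{|X-Y|^{3+i}}\,dY,\qquad X\in B_\rho(0),\quad i=0,1 .
\]
The first term contributes $Cm\rho^4$. For the second we integrate in $z$ first, and use
\[
\int_{\delta<|X'|<1}\frac{dX'}{|X'|^{2-i}\,|X'-Y'|^{2+i}}\lec\log\frac1\delta\lec J,\qquad Y'\in\R^4 .
\]
Indeed, the region $|X'-Y'|\ge|X'|/2$ gives the logarithm, and its complement gives a constant. As $\int_{B^+_{2\rho}(0)}|\eta|\lec m\rho^4$, \eqref{meanu} follows.
\end{proof}

\section{Flows without swirl}\label{S4}

In this section $u$ has no swirl, $T<\infty$, and $t_0=T/2$. Constants may depend on the solution but not on $t$. For $t_0\le t<T$ define the nondecreasing functions
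\begin{gather*}
U(t)=2+t_0^{-1/2}+\sup_{0\le s\le t}\norm{u(s)}_\infty,\qquad
\Lambda(t)=1+\sup_{t_0\le s\le t}\norm{\eta(s)}_\infty,\\
K(t)=1+\sup_{t_0\le s\le t}\norm{\tau_-(s)}_{L^\infty(\Si)},\qquad
I(t)=1+\int_{t_0}^t(1+m(s))\,ds,
\end{gather*}
where $m(s)$ is given by \eqref{mdef}. By Lemma \ref{smooth} and \eqref{etader},
\begin{equation}\label{high}
|\pd^k_{r,z}\eta(s)|\le C_k\,U(t)^{3+k},\qquad t_0\le s\le t .
\end{equation}

\subsection{Estimate of the negative part}

\begin{prop}\label{neg}
For $t_0\le t<T$ we have $m(t)\lec K(t)\,I(t)^{1/3}\log^2U(t)$.
\end{prop}

\begin{proof}
Fix $t$, and write $K,U,I$ for the values at this time. By \eqref{high} there is an integer $1\le J\lec\log U$ such that $|u|+|\eta|\le2^J$ on $[t_0,t]$. Set
\[
V=-\frac{\eta+\norm{\eta(t_0)}_\infty}K .
\]
Then $V$ solves the equation in \eqref{par}. Also $V\le0$ at time $t_0$, $V\le2^J$ everywhere, and $V\le1/r$ on $\Si$.

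For $0\le i,j\le J$ let
\[
\phi_i=\frac{4^{-i}}{(r^2+z^2+4^{-i})^{3/2}},\qquad \beta_j=6\sum_{i=j}^J\phi_i .
\]
We have $\De_5\phi_i\le0$. By scaling, $\cN(\phi_i)=\cN(\phi_0)<\infty$. On $\Si\cap\{r\le2^{-i}\}$ we have $6\phi_i\ge2^{i+1}$. Considering separately $r\ge2^{-j}$, the intervals $2^{-i-1}\le r\le2^{-i}$ with $j\le i<J$, and $r\le2^{-J}$, we find that
\[
f_j:=V-2^j-\beta_j\le0\quad\text{on }\Si\times[t_0,t].
\]
Also $f_j\le0$ at time $t_0$. As a function on $\R^3_+$, $f_j$ satisfies
\[
\pd_sf_j+u\cdot\nb f_j-\De f_j-\frac2r\pd_rf_j\le|u||\nb\beta_j|\lec\frac{4^{-j}|u|}{(|x|+2^{-J})^4}.
\]
Since $u\in C([t_0,t];L^2)$ and its derivatives are bounded, $\eta$ tends to zero at spatial infinity, uniformly on $[t_0,t]$. Hence the set $\{f_j>0\}$ is bounded.

Let $H$ be smooth and convex, with $H=0$ on $(-\infty,0]$ and $0\le H'\le1$. Multiply the inequality by $H'(f_j)$ and integrate over $\R^3_+$. The transport term and the terms on $\Si$ vanish, and we obtain
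\[
\frac d{ds}\int H(f_j)\,dx+\int H''(f_j)|\nb f_j|^2dx+4\pi\int_0^\infty H(f_j)\big|_{r=0}\,dz\lec4^{-j}J^2(1+m(s))
\]
by Lemma \ref{speed}. Letting $H(a)\to a_+$ gives
\[
\norm{(f_j)_+(t)}_1\lec4^{-j}J^2I .
\]
Let $Z_j=\min\{(f_j)_+(t),2^j\}$. By Lemma \ref{riesz},
\[
\cN(Z_j)\lec(4^{-j}J^2I)^{1/3}\,2^{2j/3}=(J^2I)^{1/3},
\]
uniformly in $j$.

Every real number $a\le2^{J+1}$ satisfies $a\le1+\sum_{j=0}^J\min\{(a-2^j)_+,2^j\}$. We apply this to $a=V-\beta_0$ and use $\beta_0\ge\beta_j$. The result is
\[
\eta(t)\ge-\big(\norm{\eta(t_0)}_\infty+K\big)-W,\qquad W=K\Big(\beta_0+\sum_{j=0}^JZ_j\Big).
\]
Since $\cN(W)\lec KJ^{5/3}I^{1/3}$, Proposition \ref{cancel} completes the proof.
\end{proof}

\subsection{Pointwise estimates}

\begin{lem}\label{point}
For every $\e>0$ and $t_0\le t<T$,
\[
U(t)^2\lec\Lambda(t)\le C_\e\,U(t)^{1+\e}\Big(1+\sup_{t_0\le s\le t}m(s)\Big).
\]
\end{lem}

\begin{proof}
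We first prove the second inequality. Fix $r_0\ge0$ and $s\in[t_0,t]$. Let $\rho=U^{-1-\e}/4$ and
\[
Q=[r_0+\rho,r_0+2\rho]\times[0,\rho],\qquad X_0=(r_0e_1,0)\in\pd\R^5_+ .
\]
For $(r,z)\in Q$, the three-sphere with coordinates $(r,z)$ meets $B_{4\rho}(X_0)$ in a set of measure at least $c\rho^3$. Hence
\[
\rho^{-2}\iint_Q|\eta|\,dr\,dz\lec\rho^{-5}\int_{B^+_{4\rho}(X_0)}|\eta|\,dX\lec\frac{m(s)}\rho .
\]
Let $p$ be the Taylor polynomial of $\eta$ of degree $k-1$ at $(r_0,0)$, where $k\e\ge3$. By \eqref{high}, $|\eta-p|\le C_k\rho^kU^{3+k}\le C_k$ on $Q$. By scaling and the equivalence of norms on polynomials,
\[
|\eta(r_0,0,s)|=|p(r_0,0)|\le C_k\,\rho^{-2}\iint_Q|p|\,dr\,dz\le C_k\Big(\frac{m(s)}\rho+1\Big).
\]
The maximum principle for \eqref{par} carries this bound to the interior.

For the first inequality, Lemma \ref{blow}(c) allows us to consider only $s\in[t_0,t]$ and points $x_0$ with $r_0=|x_0'|\le R_0$. Extend $u$ by zero to $\R^3$. The extension is Lipschitz and divergence free, and $|\curl u|\le\Lambda r$. Let $B\subset\R^3$ be the ball of radius $\ell$ about $x_0$, and $R=r_0+\ell$. There are at least $cR/\ell$ disjoint rotated copies of $B$. The local div-curl estimate therefore gives
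\[
|u(x_0,s)|\lec\ell\sup_B|\curl u|+\Big(\ell^{-3}\int_B|u|^2\Big)^{1/2}\lec\Lambda R\ell+\frac{\norm{u_0}_2}{\ell R^{1/2}} .
\]
Choose $\ell\in(0,1]$ with $\Lambda R^{3/2}\ell^2=1$. Then $|u(x_0,s)|\lec\Lambda^{1/2}R^{1/4}\lec\Lambda^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Suppose that $\norm{\tau_-(t)}_{L^\infty(\Si)}\lec(T-t)^{-\gamma}$ near $T$, where we may assume $0<\gamma<1/2$. Then $K(t)\lec(T-t)^{-\gamma}$.

The bound in Proposition \ref{neg} is nondecreasing in $t$. Combining it with Lemma \ref{point} gives
\[
U^{1-\e}\le C_\e\,KI^{1/3}\log^2U\qquad\text{for every }\e>0 .
\]
Fix $q\in(1,2)$ with $q\gamma<1/2$. Taking $\e$ small, we get $U\lec(KI^{1/3})^q$. Proposition \ref{neg} then yields
\[
I'=1+m\lec K^qI^{q/3}.
\]
Since $q/3<1$ and $K^q$ is integrable, $I$ is bounded on $[t_0,T)$. Hence $U(t)\lec(T-t)^{-q\gamma}$, which contradicts Lemma \ref{blow}(a). \qed

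\section{The Liouville theorem}\label{S5}

A Type I bound makes the swirl subcritical. In the whole space this phenomenon is known from \cite{CSTY,KNSS}. A barrier independent of $z$ proves it in our setting.

\begin{lem}\label{swirl}
Let $u$ be a smooth axisymmetric solution of \eqref{NS} in $\overline{\R^3_+}\times[t_1,T)$ satisfying \eqref{typeI}. There are $C,\delta>0$, depending only on $M$, such that
\[
(T-t)^{1/2}\norm{u_\theta(t)}_\infty\le C\Big(\frac{T-t}{T-t_1}\Big)^\delta,\qquad t_1\le t<T .
\]
\end{lem}

\begin{proof}
The function $\Gamma=ru_\theta$ vanishes on the axis and on $\Si$, and
\[
L\Gamma=0,\qquad L=\pd_t+u_r\pd_r+u_z\pd_z-\pd_r^2+\frac1r\pd_r-\pd_z^2 .
\]
Take a continuous, compactly supported $\chi\ge0$ with $\chi=M$ on $[0,4M]$. Define $f$ by $f(0)=0$ and $f'(\xi)=\exp(-\int_0^\xi\chi)$. Then $a\le f'\le1$ for some $a=a(M)>0$. Put $\delta=a/4$, $\xi=r(T-t)^{-1/2}$, and $F=(T-t)^\delta f(\xi)$. We have
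\[
(T-t)^{1-\delta}LF\ge-\delta f+\Big(\frac\xi2-M+\chi\Big)f'\ge-\delta\xi+\frac{a\xi}4=0 .
\]
At time $t_1$ we have $|\Gamma|\le M\xi\le(M/a)f(\xi)$. The comparison principle in $\{r>0,\,z>0\}$ gives
\[
|\Gamma|\le\frac Ma(T-t_1)^{-\delta}F .
\]
To justify it at spatial infinity on a compact time interval, add the strict supersolution $\e e^{Ct}(1+|x|^2)$, with $C$ large, and let $\e\to0$. Since $f\le\xi$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
In case (b), Lemma \ref{swirl} with $T=0$ and $t_1\to-\infty$ gives $u_\theta=0$. So it suffices to treat (a).

Let $\tau\ge0$ and fix $t_1<0$. We show that $\eta\ge0$ for $t\le t_1$, by an argument from \cite{KNSS}. Suppose that its infimum is $-a<0$, and take a minimizing sequence $(r_k,z_k,t_k)$. By \eqref{etader}, $r_k$ is bounded. Translate $t_k$ to $0$. If $z_k\to\infty$ along a subsequence, translate $z_k$ to $0$ as well. A subsequence converges to a solution $\bar\eta\ge-a$ of an equation of the form \eqref{par}, with bounded drift, in $\R^5_+\times(-\infty,0]$ or $\R^5\times(-\infty,0]$. It attains the value $-a$ at time $0$. This happens at an interior point, since $\bar\eta\ge0$ on the boundary. The strong maximum principle gives $\bar\eta\equiv-a$, contrary to $|\bar\eta|\le C/r$.

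Thus $\De_5\psi\ge0$. As $\psi$ is bounded, \eqref{ell} and Lemma \ref{rigid} give $\psi=0$. Hence $u=0$.
\end{proof}

\section{Type I flows with swirl}\label{S6}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose the statement fails for $\tau_-$ and some $M$. Then there are solutions $u^k$, with finite maximal times $T_k$, that satisfy \eqref{typeI} and
\[
\limsup_{t\to T_k}\,(T_k-t)\norm{\tau^k_-(t)}_{L^\infty(\Si)}<\frac1k .
\]
By Lemmas \ref{blow}(b) and \ref{swirl}, we can choose $\lambda_k>0$ with $k\lambda_k^2<T_k/2$, and points $x_k=(r_k,0,z_k)$, such that
\[
\lambda_k^2\,|\nb u^k(x_k,T_k-\lambda_k^2)|\ge\frac{\e_0}4 ,
\]
and, for $T_k-k\lambda_k^2<t<T_k$,
\begin{equation}\label{small}
(T_k-t)\,\tau^k\ge-\frac1k,\qquad (T_k-t)^{1/2}|u^k_\theta|\le\frac1k .
\end{equation}

Along a subsequence, each of $r_k/\lambda_k$ and $z_k/\lambda_k$ is either bounded or tends to infinity. Let $a_k=0$ if $r_k/\lambda_k$ is bounded, and $a_k=r_k$ otherwise. Define $c_k$ from $z_k$ in the same way, and set
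\[
v^k(y,s)=\lambda_k\,u^k\big((a_k,0,c_k)+\lambda_ky,\ T_k+\lambda_k^2s\big).
\]
By Lemma \ref{smooth}, a subsequence converges locally smoothly to a divergence free field $v$ on $D\times(-\infty,0)$, where $D=\R^3$ or $D=\overline{\R^3_+}$. The limit solves the vorticity equation, vanishes on $\pd D$, and satisfies
\begin{equation}\label{lim}
|\nb^j\pd_s^lv|\le C_{j,l}(M)\,(-s)^{-(1+j+2l)/2},\qquad \nb v(\cdot,-1)\not\equiv0 .
\end{equation}
We obtain a contradiction by showing that $\nb v=0$.

\medskip
\emph{Case 1: $r_k/\lambda_k$ is bounded.} Then $v$ is axisymmetric, and by \eqref{small} it has no swirl. Its function $\eta$ solves \eqref{par} and tends to zero uniformly as $s\to-\infty$, by \eqref{etader} and \eqref{lim}.

If $D=\R^3$, the maximum principle gives $\eta=0$. Then $v(\cdot,s)$ is bounded and harmonic, hence constant. If $D$ is the half space, the wall shear of $v$ is nonnegative by \eqref{small}. The maximum principle gives $\eta\ge0$, and Lemma \ref{rigid} applied to $\psi$ gives $v=0$.

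\medskip
\emph{Case 2: $r_k/\lambda_k\to\infty$.} Axial symmetry means $(x_1\pd_2-x_2\pd_1)u^k=e_3\times u^k$, which in the limit gives $\pd_2v=0$. By \eqref{small}, $v_2=0$. So $v$ is planar. Its vorticity $\zeta=\pd_3v_1-\pd_1v_3$ solves
\[
\pd_s\zeta+v\cdot\nb\zeta=\De\zeta
\]
and tends to zero uniformly as $s\to-\infty$. If $D=\R^3$, then $\zeta=0$ and $\nb v=0$ as before.

Let $D$ be the half space. By \eqref{small}, $\zeta\ge0$ on the wall, and hence everywhere. This is the situation of the Liouville theorem in \cite{GHM}. We give a direct argument with the Green tensor, which avoids hypotheses on the pressure.

First, for each $s$,
\begin{equation}\label{flat}
\sup_{y_1}|\nb v(y,s)|\to0\qquad\text{as }y_3\to\infty .
\end{equation}
Indeed, any limit of translates of $v$ with $y_3\to\infty$ is a planar solution in the whole space with the upper bounds in \eqref{lim}. We have just seen that its gradient vanishes.

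Next we show that $v$ itself tends to zero. Apply \eqref{mild} to $v^k$ on $(s_0,s)$, use that $\cK$ annihilates constants, and let $k\to\infty$. With $F=v\otimes v$, dominated convergence gives
\[
|v(y,s)|\le\frac{CM}{\sqrt{-s_0}}+C\int_{s_0}^s\!\int_{\R^3_+}|\nb_wG(y,w,s-s')|\,|F(w,s')-F(y,s')|\,dw\,ds' .
\]
Put $t=s-s'$. The inner integral is at most $C(s)t^{-1/2}$. For fixed $t$ it tends to zero as $y_3\to\infty$, uniformly in $y_1$. For the first term in \eqref{green} this follows from \eqref{flat}. The integral of the second term over $w$ is bounded by
\[
C\int_0^\infty\frac{dw_3}{(y_3+w_3+\sqrt t)(w_3+\sqrt t)}\lec\frac{\log(2+y_3/\sqrt t)}{y_3+\sqrt t}\to0 .
\]
Letting $y_3\to\infty$ and then $s_0\to-\infty$, we obtain $\sup_{y_1}|v(y,s)|\to0$ as $y_3\to\infty$.

The stream function $\Psi(y_1,y_3)=\int_0^{y_3}v_1(y_1,h,s)\,dh$ therefore satisfies $\sup_{0<y_3\le H}|\Psi|=o(H)$. Moreover, $\De\Psi=\zeta\ge0$, and $\Psi=\pd_3\Psi=0$ on the wall. Lemma \ref{rigid} with $d=2$ gives $v=0$.

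\medskip
In every case we contradict \eqref{lim}. This proves the theorem.
\end{proof}

\end{document}
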